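\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\nT}{n_{\mathcal T}}

\title{On the worst-case convergence rate of the central path of\\ semidefinite optimization: A short proof and the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Basu and Mohammad-Nezhad: the central path of a semidefinite optimization problem with $m$ constraints and $n\times n$ matrices lies within $O(\mu^{1/\gamma})$ of its limit point, where $\gamma=2^{O(m+n^2)}$. We use no algorithm and no degree bound from real algebraic geometry. Starting from the mere existence of a Puiseux expansion, we show that the orders of vanishing along the path are determined by a linear system with small integer coefficients, and we apply Cramer's rule. For $n\ge2$, the argument yields $\gamma=2^{n-2}$, which is best possible.
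\end{abstract}

\section{Introduction}

Our goal is a simple solution to the following problem, which goes back to de Klerk~\cite[Page~59]{Kl02} and was first solved by Basu and Mohammad-Nezhad~\cite{BM22}.

\begin{problem}
How slowly can the central path of a semidefinite optimization (SDO) problem approach its limit point?
\end{problem}

We write $\mathbb S^n$ for the real symmetric $n\times n$ matrices, with inner product $\langle X,S\rangle=\Tr(XS)$ and associated norm $\|\cdot\|$. The symbols $\succeq0$ and $\succ0$ stand for positive semidefinite and positive definite. The data $A^1,\ldots,A^m,C\in\mathbb S^n$ and $b\in\mathbb R^m$ define the primal-dual pair
\begin{align*}
(\mathrm P)\qquad&\inf\big\{\langle C,X\rangle \mid \langle A^i,X\rangle=b_i,\ i=1,\ldots,m,\ X\succeq0\big\},\\
(\mathrm D)\qquad&\sup\big\{b^Ty \mid \textstyle\sum_{i=1}^m y_iA^i+S=C,\ S\succeq0\big\}.
\end{align*}
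Our standing hypothesis is that of~\cite{BM22}, except that the data need not be integers.

\begin{assumption}\label{ass}
Both problems are strictly feasible, that is, feasible with $X\succ0$ and $S\succ0$, and $A^1,\ldots,A^m$ are linearly independent.
\end{assumption}

Let $\mathcal L$ be the span of $A^1,\ldots,A^m$. Under Assumption~\ref{ass}, for every $\mu>0$ the system
\begin{equation}\label{cp}
\langle A^i,X\rangle=b_i\ \ (i=1,\ldots,m),\qquad C-S\in\mathcal L,\qquad XS=\mu I_n,\qquad X,S\succ0
\end{equation}
has exactly one solution $(X(\mu),S(\mu))$~\cite[Theorem~3.1]{Kl02}. These solutions form the \emph{central path}. The vector $y(\mu)$ is an affine function of $S(\mu)$, so we usually omit it. As $\mu\downarrow0$, the path tends to a limit point $(X^{**},S^{**})$, see Section~\ref{sec:conv}. We put
\[
\nT:=n-\rank X^{**}-\rank S^{**}.
\]
The limit point is called \emph{strictly complementary} if $\nT=0$.

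\paragraph{Contribution}
The main theorem of~\cite{BM22} (Theorem~1.1 there) states that $\|X(\mu)-X^{**}\|$ and $\|S(\mu)-S^{**}\|$ are $O(\mu^{1/\gamma})$ with $\gamma=2^{O(m+n^2)}$. We prove it in the following stronger form. As in~\cite{BM22}, the constant in $O(\mu^{1/\gamma})$ depends on the data.

\begin{theorem}\label{main}
There is a positive integer $q\le2^{\nT}$ such that, for small $\mu$, both $X(\mu)$ and $S(\mu)$ are convergent power series in $\mu^{1/q}$. In particular, as $\mu\downarrow0$,
\[
\|X(\mu)-X^{**}\|=O(\mu^{1/\gamma})\quad\text{and}\quad\|S(\mu)-S^{**}\|=O(\mu^{1/\gamma}),\qquad\text{where }\gamma=2^{\nT}\le2^n.
\]
\end{theorem}

The proof in~\cite{BM22} passes through parametrized algebraic sampling, Thom encodings, an algorithm for limits of bounded points, and effective quantifier elimination. Its bound on $\gamma$ comes from the degree estimates for these algorithms. From real algebraic geometry we keep only the fact that the path has a Puiseux expansion, with no information on the exponents. The bound then comes from three short lemmas of linear algebra.
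\begin{enumerate}
\item In a suitable fixed basis, $X(\mu)$ has a positive definite limit once row and column $i$ are divided by $\mu^{w_i/2}$, for some weights $w_i\in[0,1]$.
\item The weights are determined by their coincidences $w_i+w_j=w_k+w_\ell$, together with those weights that equal $0$ or $1$. Cramer's rule gives them a common denominator $q\le2^{\nT}$.
\item Every exponent in the expansion of the path is a multiple of $1/(2q)$.
\end{enumerate}
A parity argument removes the factor $2$. We also deduce that the worst-case rate for matrices of size $n\ge2$ is exactly $2^{2-n}$ (Corollary~\ref{sharp}).

\paragraph{Related work}
Halick\'a, de Klerk, and Roos~\cite{HKR02} proved that the central path converges. Under strict complementarity, Luo, Sturm, and Zhang~\cite{LSZ98} obtained the bound $O(\mu)$, and Halick\'a~\cite{H02} proved analyticity at $\mu=0$. These two statements form the case $\nT=0$ of Theorem~\ref{main}. In general, the distance to the solution \emph{set} is $O(\mu^{2^{1-n}})$~\cite[Lemma~3.5]{MT19}, but this does not bound the distance to the limit point. The use of Puiseux series for the latter is due to~\cite{BM22}. Its methods later gave the bound $2^{O(m^2+n^2m+n^4)}$ for the least integer $q$ as in Theorem~\ref{main}~\cite{BM24}. Related results for critical paths and for weighted central paths appear in~\cite{BM25,MST26}.

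The closest precedent for our scaling is the work of da Cruz Neto, Ferreira, and Monteiro~\cite{NFM05}. They assume that the degenerate diagonal blocks of the path are $O(\sqrt\mu)$, which corresponds to weights in $\{0,\frac12,1\}$, and they prove analyticity in $\mu^{1/4}$ and the bound $O(\sqrt\mu)$. Block scalings and parity arguments are also familiar from the strictly complementary case~\cite{H02,PS04}. The linear system in the second step is the one that defines Freiman homomorphisms in additive combinatorics, where its linear algebra was studied by Konyagin and Lev~\cite{KL00}. Our determinant estimate, which we prove directly, is a special case of an inequality of Schinzel~\cite{S78}. The third step ends with the usual trace argument for the nonsingularity of the Jacobian of~\eqref{cp}, cf.~\cite[Theorem~3.3]{Kl02}. What appears to be new is that a scaling always exists and that its weights are determined by this linear system.

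\paragraph{Organization of the paper}
Section~\ref{sec:back} recalls Puiseux expansions and the orthogonality relations along the central path. Section~\ref{sec:main} contains the three lemmas, the proof of Theorem~\ref{main}, and an example showing sharpness. Section~\ref{sec:end} lists some remaining questions.

\section{Background}\label{sec:back}

\subsection{Real algebraic geometry}
A subset of $\mathbb R^k$ is \emph{semi-algebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities, and a function is semi-algebraic if its graph is. Coordinate projections of semi-algebraic sets are semi-algebraic~\cite[Theorem~2.2.1]{BCR98}. We need the following classical form of Puiseux's theorem, which says nothing about the size of $p$.

\begin{proposition}[{see \cite[Section~8.1]{BCR98} and \cite[Theorem~3.14]{BPR06}}]\label{puiseux}
If $f:(0,1]\to\mathbb R$ is bounded and semi-algebraic, then there is a positive integer $p$ such that, for small $\mu$, $f(\mu)$ is a convergent real power series in $\mu^{1/p}$.
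\end{proposition}

\begin{notation}
A \emph{series} is a scalar or matrix function $F(\mu)=\sum_aF[a]\mu^a$ of small $\mu>0$ that is a convergent Laurent series in some $\mu^{1/p}$, with finitely many negative powers. The coefficients $F[a]$ are unique. The \emph{exponents} of $F$ are the $a$ with $F[a]\ne0$, and the least of them is the \emph{order} of $F$. A series that is bounded as $\mu\downarrow0$ has no negative exponents and tends to $F[0]$.
\end{notation}

\subsection{Convergence of the central path}\label{sec:conv}
For $\mu,\nu>0$ we have $X(\mu)-X(\nu)\in\mathcal L^\perp$ and $S(\mu)-S(\nu)\in\mathcal L$. Expanding the inner product of these differences gives the standard identity
\begin{equation}\label{gap}
\langle X(\mu),S(\nu)\rangle+\langle X(\nu),S(\mu)\rangle=n(\mu+\nu),
\end{equation}
in which both terms on the left are positive. Since $X(1),S(1)\succ0$, the choice $\nu=1$ shows that $X(\mu)$ and $S(\mu)$ are bounded on $(0,1]$. By~\eqref{cp} their entries are semi-algebraic. By Proposition~\ref{puiseux}, $X$ and $S$ are therefore series, with limits $X^{**}=X[0]$ and $S^{**}=S[0]$. Comparing coefficients in the linear conditions of~\eqref{cp} gives $X[a]\in\mathcal L^\perp$ and $S[a]\in\mathcal L$ for $a>0$. Hence
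\begin{equation}\label{orth}
\langle X[a],S[c]\rangle=0\qquad\text{for all }a,c>0.
\end{equation}

\section{On a diagonal scaling of the central path}\label{sec:main}

Conjugating $A^1,\ldots,A^m,C$ by a fixed orthogonal matrix conjugates the central path by the same matrix. This preserves norms, ranks, and exponents, so we may work in any orthonormal basis $e_1,\ldots,e_n$ of $\mathbb R^n$.

\subsection{Limit point of the scaled central path}

\begin{lemma}\label{scaling}
In a suitable orthonormal basis, there are rational numbers $w_1,\ldots,w_n\ge0$ such that, with $D=\Diag(\mu^{w_1/2},\ldots,\mu^{w_n/2})$, the series $P:=D^{-1}XD^{-1}$ tends to a positive definite matrix $M$ as $\mu\downarrow0$.
\end{lemma}

\begin{proof}
For $a\in\mathbb R$, let $V_a=\{v\in\mathbb R^n\mid v^TX(\mu)v=O(\mu^a)\}$. Each $V_a$ is a subspace, because $v\mapsto(v^TX(\mu)v)^{1/2}$ is a norm. These subspaces are nested, so we can choose an orthonormal basis in which each of them is spanned by basis vectors. Let $w_i\ge0$ be the order of $X_{ii}$. Then $V_a$ is spanned by the $e_i$ with $w_i\ge a$. The series $P$ is positive definite with bounded diagonal. Thus it is bounded, and it tends to some $M\succeq0$.

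Let $G=\Diag(2^{w_1},\ldots,2^{w_n})$. An eigenvector $v$ of $G$ is supported on a set $\{i\mid w_i=w\}$, so it lies in $V_a$ exactly when $a\le w$. Hence $v^TXv$ has order $w$, and
\[
v^TMv=\lim_{\mu\downarrow0}\mu^{-w}v^TX(\mu)v>0.
\]
So $\ker M$ contains no eigenvector of the symmetric matrix $G$. To conclude that $\ker M=0$, it suffices to show that $\ker M$ is $G$-invariant.

By~\eqref{gap} with $\nu=4\mu$, we have $\Tr\big(X(\mu)^{-1}X(4\mu)\big)\le5n$, and therefore $X(4\mu)\preceq5nX(\mu)$. Since $D(4\mu)=D(\mu)G$, this reads $GP(4\mu)G\preceq5nP(\mu)$. In the limit, $0\preceq GMG\preceq5nM$. Thus $Mv=0$ implies $MGv=0$.
\end{proof}

We fix this basis, and we put $Q:=\mu^{-1}DSD=P^{-1}$, $N:=M^{-1}$, and $w_{ij}:=(w_i+w_j)/2$. Then $P$ and $Q$ are bounded series with $P[0]=M$ and $Q[0]=N$, and
\begin{equation}\label{entries}
X_{ij}=\mu^{w_{ij}}P_{ij},\qquad S_{ij}=\mu^{1-w_{ij}}Q_{ij}.
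\end{equation}
Since $S_{ii}$ is bounded and $N_{ii}>0$, we have $w_i\le1$. By~\eqref{entries}, $X^{**}$ is the principal submatrix of $M$ on $\{i\mid w_i=0\}$ and $S^{**}$ is that of $N$ on $\{i\mid w_i=1\}$, both padded with zeros. Consequently, the set $\mathcal T:=\{i\mid0<w_i<1\}$ has $\nT$ elements.

\subsection{Denominator of the weights}

\begin{lemma}\label{weights}
There is a positive integer $q\le2^{\nT}$ such that $qw_1,\ldots,qw_n$ are integers.
\end{lemma}

\begin{proof}
If $\nT=0$, take $q=1$. Otherwise, consider the equations
\begin{equation}\label{system}
z_i+z_j=z_k+z_\ell\qquad\text{for all }i,j,k,\ell\text{ with }w_{ij}=w_{k\ell}.
\end{equation}
Substituting $z_i=w_i\in\{0,1\}$ for $i\notin\mathcal T$ gives an integer linear system in $\nT$ unknowns, solved by $(w_i)_{i\in\mathcal T}$. We claim that it has no other solution. Equivalently, if $z\in\mathbb R^n$ satisfies~\eqref{system} and vanishes outside $\mathcal T$, then $z=0$.

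As $P$ and $Q$ have no negative exponents, \eqref{orth} and~\eqref{entries} give, for $0<a<1$,
\begin{equation}\label{level}
0=\langle X[a],S[1-a]\rangle=\sum_{i,j}P_{ij}[a-w_{ij}]\,Q_{ij}[w_{ij}-a]=\sum_{i,j\,:\,w_{ij}=a}M_{ij}N_{ij}.
\end{equation}
By~\eqref{system}, $z_i+z_j$ depends only on the value of $w_{ij}$. It is zero if $w_{ij}\in\{0,1\}$, since then $i,j\notin\mathcal T$. Grouping terms by the value of $w_{ij}$ and using~\eqref{level}, we obtain
\[
0=\sum_{i,j}(z_i+z_j)^2M_{ij}N_{ij}=2\sum_iz_i^2(MN)_{ii}+2\langle ZMZ,N\rangle\ge2\sum_iz_i^2,
\]
where $Z=\Diag(z)$. The inequality holds because $MN=I_n$ and $ZMZ,N\succeq0$. This proves the claim.

We can thus select $\nT$ of the equations whose coefficient matrix $B$ is nonsingular. By Cramer's rule, $q:=|\det B|$ is a common denominator of the $w_i$. Each row of $B$ is the restriction to $\mathcal T$ of a vector $(e_i-e_k)+(e_j-e_\ell)$. By multilinearity, $\det B$ is a sum of $2^{\nT}$ determinants in which each row has at most one entry $1$, at most one entry $-1$, and zeros elsewhere. Such a determinant is $0$ or $\pm1$: if some row has at most one nonzero entry, expand along it and use induction; otherwise every row sums to zero. Hence $q\le2^{\nT}$.
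\end{proof}

\subsection{Worst-case convergence rate}

\begin{lemma}\label{exponents}
All exponents of $P$ and $Q$ belong to the group $\Gamma:=\frac1{2q}\mathbb Z$.
\end{lemma}

\begin{proof}
Suppose not. Let $\beta>0$ be the least exponent of $P$ or $Q$ outside $\Gamma$, so that $E:=P[\beta]$ and $F:=Q[\beta]$ are not both zero. If $\beta=a+c$ with $a,c>0$, then one of $a,c$ lies outside $\Gamma$, and $P[a]Q[c]=0$ by the minimality of $\beta$. The coefficient of $\mu^\beta$ in $PQ=I_n$ therefore gives $EN+MF=0$, that is, $F=-NEN$.

Let a hat denote the part of a series with exponents outside $\Gamma$. Since $w_{ij}$ and $1-w_{ij}$ lie in $\Gamma$, the relations~\eqref{entries} also hold with hats. Hence $\mu\langle\hat P,\hat Q\rangle=\langle\hat X,\hat S\rangle$, which is zero by~\eqref{orth}. The coefficient of $\mu^{2\beta}$ in $\langle\hat P,\hat Q\rangle$ is $\langle E,F\rangle$, so
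\[
0=\langle E,F\rangle=-\Tr(ENEN)=-\|N^{1/2}EN^{1/2}\|^2.
\]
Thus $E=F=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{exponents} and~\eqref{entries}, $P$, $Q$, $X$, and $S$ are convergent power series in $t=\mu^{1/(2q)}$. Hence $X(\mu)-X^{**}$ and $S(\mu)-S^{**}$ are $O(\mu^{1/(2q)})$. Since $2q\le2^{n+1}$, this already proves~\cite[Theorem~1.1]{BM22}.

To remove the factor $2$, evaluate these power series at small $t\ne0$ of either sign. Then $P,Q\succ0$, because $M,N\succ0$. By~\eqref{entries}, $X$ and $S$ are congruent to $P$ and $Q$ through the real nonsingular matrices $\Diag(t^{qw_i})$ and $\Diag(t^{q-qw_i})$. So $X,S\succ0$. The other conditions in~\eqref{cp}, with $\mu=t^{2q}$, are identities of power series in $t$. Thus $t$ and $-t$ give solutions of~\eqref{cp} for the same $\mu$. By uniqueness, $X$ and $S$ are even in $t$, so they are power series in $t^2=\mu^{1/q}$.
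\end{proof}

An example of de Klerk shows that the exponent cannot be improved.

\begin{example}[{\cite[Example~3.3]{Kl02}}]\label{ex}
For $n\ge2$, let $(\mathrm D)$ be the problem of maximizing $-y_n$ subject to
\[
S_y:=\begin{pmatrix}1&y_1&\cdots&y_{n-1}\\ y_1&y_2&&\\ \vdots&&\ddots&\\ y_{n-1}&&&y_n\end{pmatrix}\succeq0,
\]
where blank entries are zero. The primal constraints are $X_{12}=0$, $X_{nn}=1$, and $X_{ii}+2X_{1,i+1}=0$ for $1<i<n$. Assumption~\ref{ass} holds: the map $y\mapsto S_y$ is injective, $y=(\frac1n,\ldots,\frac1n)$ is strictly feasible, and so is the feasible $X$ with $X_{11}=n$ and trailing block $I_{n-1}$.

The equations~\eqref{cp} say that $y(\mu)$ is the critical point of the strictly concave function $-y_n/\mu+\log\det S_y$ on $\{y\mid S_y\succ0\}$. Replacing each $y_i$ by $\mu^{2^{i-n}}y_i$ turns $-y_n/\mu$ into $-y_n$, and $S_y$ into $\Lambda S_y\Lambda$ with $\Lambda=\Diag(1,\mu^{2^{1-n}},\mu^{2^{2-n}},\ldots,\mu^{1/2})$. It follows that $y_i(\mu)=\mu^{2^{i-n}}y_i(1)$. Since $y_2(1)=S_{22}(1)>0$, we get $\|S(\mu)-S^{**}\|=\Omega(\mu^{2^{2-n}})$.\footnote{The exponent of this example is quoted as $2^{-n}$ in~\cite{BM22}. Its exact value is $2^{2-n}$, since $y_1(1)=0$ by the symmetry $y_1\mapsto-y_1$.}
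\end{example}

\begin{corollary}\label{sharp}
For $n\ge2$, the bounds of Theorem~\ref{main} hold with $\gamma=2^{n-2}$, and no smaller $\gamma$ is valid for all problems of size $n$.
\end{corollary}

\begin{proof}
If $X^{**}=0$, then $b=0$, and the solution of~\eqref{cp} is $(\mu X(1),S(1))$. If $S^{**}=0$, then $C\in\mathcal L$, and the solution is $(X(1),\mu S(1))$. In both cases $\nT=0$, and in all other cases $\nT\le n-2$. The second assertion follows from Example~\ref{ex}.
\end{proof}

\section{Concluding remarks and future research}\label{sec:end}

We derived the convergence rate of the central path from the orthogonality relation~\eqref{orth}, a diagonal scaling, and Cramer's rule. The resulting bound does not involve $m$, and it is sharp as a function of $n$. Because the proof never computes a polynomial that vanishes on the path, it does not address the other results of~\cite{BM22}, namely the degree of the path and the algorithmic description of its limit point.

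\paragraph{Other denominators and other paths}
It would be interesting to know which integers $q\le2^{n-2}$ occur as the least denominator in Theorem~\ref{main} for a problem of size $n$. One may also ask whether a bound $2^{O(n)}$ holds for the weighted central paths of~\cite{MST26}. Our argument relies on $S=\mu X^{-1}$, which fails along those paths in general.

\end{document}
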